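\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\newcommand{\taco}{\textsf{taco}}
\newcommand{\mariposa}{\textsf{mariposa}}
\newcommand{\bat}{\textsf{bat}}
\newcommand{\nested}{\textsf{nested}}
\newcommand{\crossing}{\textsf{crossing}}
\newcommand{\ears}{\textsf{ears}}
\newcommand{\swords}{\textsf{swords}}
\newcommand{\david}{\textsf{david}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\title{\MakeUppercase{A Better Lower Bound for Tripod Packing and for Triangles in Convex Point Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
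\maketitle

\begin{abstract}
  Aronov, Dujmovi\'c, Morin, Ooms, and da Silveira considered the 256
  Tur\'an-type problems obtained by forbidding some of the ways in which two
  triangles on a convex point set can meet. They solved 248 of these up to a
  logarithmic factor and reduced the other eight to Stein's tripod packing
  problem. We raise the lower bound for tripod packing, and hence for all eight
  problems, to $\Omega(n^{1.561})$. The previous record, $\Omega(n^{1.546})$,
  was set by Gowers and Long in 2016. The construction is an explicit recursion
  in which regions left empty at one level are used to add boxes at the next.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

Two distinct triangles spanned by the vertices of a convex polygon form one of
eight configurations. We use the names given to them by Aronov et al.\
\cite{admos}. If the triangles share an edge, they form a \taco\ when they lie
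on the same side of it and a \mariposa\ otherwise. In the other six cases, we
walk once around the polygon, starting from the shared vertex if there is one,
and record which triangle each unshared vertex belongs to:

\begin{center}
  \begin{tabular}{|c|c|c||c|c|c|}\hline
    \multicolumn{3}{|c||}{one shared vertex} &
    \multicolumn{3}{c|}{no shared vertex (read cyclically)} \\ \hline
    1122 & 1221 & 1212 & 111222 & 112122 & 121212 \\
    \bat & \nested & \crossing & \ears & \swords & \david \\ \hline
  \end{tabular}
\end{center}

For a set $X$ of configurations, $\ex(n,X)$ denotes the largest number of
triangles on a convex $n$-gon no two of which form a member of $X$. This paper
concerns the eight sets $X$ that satisfy
\begin{equation}\label{eq:eight}
  \{\taco,\nested\}\subseteq X\subseteq\{\taco,\nested,\bat,\ears,\mariposa\}\,.
\end{equation}

These are governed by a problem about triples. For $p,q\in\mathbb{R}^3$, write
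$p\prec q$ if $p$ is strictly smaller than $q$ in at least two coordinates, and
call $p$ and $q$ \emph{2-comparable} if $p\prec q$ or $q\prec p$. Let $T(n)$ be
the largest number of pairwise 2-comparable points in $[n]^3$, where
$[n]=\{1,\ldots,n\}$. Equivalently, $T(n)$ is the largest number of disjoint
tripods with tops in $[n]^3$, and the largest number of filled cells in an
$n\times n$ monotone matrix; see \cite{admos} for these formulations.

\subsection{Previous Work}

The systematic study of $\ex(n,X)$ is due to Bra\ss\ \cite{brass}, who asked for
the order of $\ex(n,\{\taco,\nested\})$. Aronov et al.\ \cite{admos} determined
$\ex(n,X)$ up to a factor of $\log n$ for every $X$ outside \eqref{eq:eight},
and showed that the eight sets in \eqref{eq:eight} are asymptotically equivalent
to tripod packing. F\"uredi, Mubayi, O'Neill, and Verstra\"ete \cite{fmov} later
found exact values for most singletons $X$.

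Tripod packing was posed by Stein \cite{stein,stein.szabo}. It is easy to see
that $T(n)\in\Omega(n^{3/2})$, and larger exponents were obtained by taking
products of small examples \cite{stein.szabo,tiskin}. Computations for small $n$
can be found in \cite{op}. The best lower bound so far is due to Gowers and Long
\cite{gl}. They replaced points by boxes of unequal sizes and optimized an
arrangement of five boxes, which gives $T(n)\in\Omega(n^{1.546})$. The best
upper bound that we know of in the literature is $n^2/e^{\Omega(\log^* n)}$,
which comes from Fox's bound for the triangle removal lemma \cite{fox}; see
\cite{gl,loh}.

Loh \cite{loh} studied the more restrictive problem in which $\prec$ must also
be transitive on the chosen points. Lin and Niu \cite{lin.niu} report that Heugh
has recently proved the exponent of that problem to be $3/2$. Transitivity is
not required here.

\subsection{New Results}

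We prove that $T(n)\in\Omega(n^{1.561})$, and deduce the same bound for
$\ex(n,X)$ whenever $X$ satisfies \eqref{eq:eight}. In particular, the five-box
construction does not give the true exponent. Table~\ref{tab:results} compares
the old and new bounds, including a consequence for tournaments.

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|c|c|c|}\hline
    & from \cite{gl} & new & \\ \hline
    $T(n)$ & $\Omega(n^{1.546})$ & $\Omega(n^{1.561})$ & Theorem~\ref{thm:main} \\ \hline
    $\ex(n,X)$ for the eight sets in \eqref{eq:eight}
      & $\Omega(n^{1.546})$ & $\Omega(n^{1.561})$ & Theorem~\ref{thm:triangles} \\ \hline
    colour-avoiding paths in 3-coloured tournaments
      & $O(N^{0.647})$ & $O(N^{0.641})$ & Corollary~\ref{cor:paths} \\ \hline
  \end{tabular}
  \caption{Previous and new bounds.}
  \label{tab:results}
\end{table}

We work with the box packings of Gowers and Long, and their five boxes are our
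starting point. Their recursion fills each box without regard to how the others
are filled. We instead keep track of three regions that a packing leaves empty.
When the empty regions of two packings are suitably aligned, a further box fits
between them. The five boxes provide six such places, and the enlarged packing
still leaves the three regions empty, so the gain recurs at every level. The
only numerical input to the proof is a table of nine powers.

We do not determine the exponent of $T(n)$. We give no new upper bound, and we
do not claim that our construction is optimal.

Section~\ref{sec:easy} contains two standard reductions.
Section~\ref{sec:views} restates the problem in terms of boxes and slices, and
explains where the five-box construction leaves room.
Section~\ref{sec:twisted} gives the new construction.

\section{Easy Results}\label{sec:easy}

Both lemmas in this section are known. We prove them to keep the paper
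self-contained.

\subsection{From Triples to Triangles}

The first lemma is one direction of the equivalence found in \cite{admos}.

\begin{lem}\label{lem:triangles}
  If $X$ satisfies \eqref{eq:eight}, then $\ex(n,X)\ge T(\lfloor n/3\rfloor)$.
\end{lem}

\begin{proof}
  Choose three disjoint runs of $m=\lfloor n/3\rfloor$ consecutive vertices of
  the polygon, and number each run $1,\ldots,m$ counterclockwise. A point of
  $[m]^3$ then specifies a triangle with one vertex in each run.

  Two 2-comparable points agree in at most one coordinate. If they agree in
  exactly one, then the same triangle comes first in both of the other runs.
  The four unshared vertices therefore alternate, and the triangles form a
  \crossing. If the points agree in no coordinate, then every run contains a
  vertex of each triangle. A walk around the polygon then switches between the
  triangles at least three times, so they form \swords\ or a \david. None of
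  these three configurations is in $X$.
\end{proof}

\subsection{Products}

Let $T(a,b,c)$ be the largest number of pairwise 2-comparable points in
$[a]\times[b]\times[c]$. The lexicographic product (see, for example, \cite{gl})
turns a single example into an asymptotic bound.

\begin{lem}\label{lem:product}
  Let $\theta>0$. If $T(a,b,c)>(abc)^\theta$ for some positive integers $a,b,c$,
  then $T(n)\in\Omega(n^{3\theta})$.
\end{lem}

\begin{proof}
  Let $S\subseteq[a]\times[b]\times[c]$ and
  $S'\subseteq[a']\times[b']\times[c']$ be sets of pairwise 2-comparable points.
  Map $(s,s')\in S\times S'$ to
  \[
    \bigl(a'(s_1-1)+s_1',\; b'(s_2-1)+s_2',\; c'(s_3-1)+s_3'\bigr)\,.
  \]
  The image of $(s,s')$ precedes that of $(t,t')$ under $\prec$ if $s\prec t$,
  and also if $s=t$ and $s'\prec t'$. Hence
  $T(aa',bb',cc')\ge T(a,b,c)\,T(a',b',c')$.

  Put $m=abc$. The hypothesis forces $m\ge2$, and
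  \[
    T(m)\ge T(a,b,c)\,T(b,c,a)\,T(c,a,b)>m^{3\theta}\,.
  \]
  With $k=\lfloor\log_m n\rfloor$ we obtain
  $T(n)\ge T(m)^k\ge(n/m)^{3\theta}$.
\end{proof}

\section{Points of View}\label{sec:views}

We now pass from points to boxes, which can be rescaled freely, and describe the
test that we use to verify an arrangement of boxes.

\subsection{The Box View}

All intervals have the form $[l,r)$ with $0\le l<r\le1$, and a \emph{box} is a
product of three intervals. A \emph{packing} is a finite non-empty family of
boxes such that any two points taken from different boxes are 2-comparable. A
\emph{point of} a packing is a point of one of its boxes. Given an exponent
$\theta>0$, the \emph{weight} of a packing $\cP$ is
\[
  w(\cP)=\sum_{R\in\cP}\vol(R)^\theta\,.
\]

Let $I$ be a finite union of intervals, of total length $|I|$. Let
$\varphi_I\colon[0,1)\to I$ be the increasing bijection that multiplies lengths
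by $|I|$. This map is affine except for a jump at each gap of $I$. The
\emph{copy of $\cP$ in $I\times J\times K$} is the image of $\cP$ under
$\varphi_I\times\varphi_J\times\varphi_K$. We only form copies when no jump lies
in the interior of the corresponding side of a box of $\cP$. The copy then
consists of boxes. Since increasing maps preserve $\prec$, it is a packing, and
its weight is
\begin{equation}\label{eq:copy}
  \bigl(|I|\,|J|\,|K|\bigr)^\theta\,w(\cP)\,.
\end{equation}

The use of such weights to bound $T(n)$ is due to Gowers and Long
\cite[Section~3]{gl}. We include a proof of the form that we need.

\begin{lem}\label{lem:boxes}
  If some packing has weight greater than 1, then
  $T(n)\in\Omega(n^{3\theta})$.
\end{lem}

\begin{proof}
  Let $\cP$ have $m$ boxes and weight $w>1$. Set $\cP^1=\cP$, and obtain
  $\cP^{k+1}$ by replacing each box of $\cP^k$ with a copy of $\cP$ in that box.
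  Then $\cP^k$ is a packing of weight $w^k$. A box of $\cP^k$ arises from $k$
  successive choices of a box of $\cP$, and its side lengths depend only on how
  often each box was chosen. There are therefore at most $(k+1)^m$ different
  triples of side lengths. So there are $s$ boxes in $\cP^k$ with the same side
  lengths $\alpha,\beta,\gamma$, where
  \[
    s\,(\alpha\beta\gamma)^\theta\ge w^k/(k+1)^m\,.
  \]
  Choose $k$ so that the right-hand side exceeds $8^\theta$.

  Each of the $s$ boxes contains a point of the grid
  $\alpha\mathbb{Z}\times\beta\mathbb{Z}\times\gamma\mathbb{Z}$, and these $s$
  points are pairwise 2-comparable. Inside $[0,1)^3$ the grid has dimensions
  $a=\lceil1/\alpha\rceil$, $b=\lceil1/\beta\rceil$, and
  $c=\lceil1/\gamma\rceil$, so $abc\le8/(\alpha\beta\gamma)$. Thus
  $T(a,b,c)\ge s>(abc)^\theta$, and Lemma~\ref{lem:product} applies.
\end{proof}

\subsection{The Slice View}

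A \emph{slice} is a plane on which one coordinate is constant. Only points in a
common slice can fail to be 2-comparable, which gives the following test.

\begin{lem}\label{lem:slices}
  Let $\cP_1,\ldots,\cP_r$ be packings. Suppose that, for every slice $\Pi$,
  the packings that meet $\Pi$ can be listed so that each point of $\Pi$ in an
  earlier packing is strictly smaller, in both non-constant coordinates, than
  each point of $\Pi$ in a later packing. Then $\cP_1\cup\cdots\cup\cP_r$ is a
  packing of weight $w(\cP_1)+\cdots+w(\cP_r)$.
\end{lem}

\begin{proof}
  Let $p$ and $q$ be points of two different packings. If they agree in some
  coordinate, the hypothesis makes them 2-comparable. Otherwise one of them is
  smaller in at least two of the three coordinates. In particular $p\ne q$, so
  no box occurs twice and the weights add.
\end{proof}

\subsection{A Warm-Up Exercise}

A \emph{frame} is a partition of each of the three axes $[0,1)$ into three
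consecutive intervals, which we call the \emph{low}, \emph{middle}, and
\emph{high} classes of that axis. The 27 products of classes are the
\emph{cells} of the frame. With the obvious abbreviations, the packing of Gowers
and Long consists of the five cells
\[
  (l,l,l),\quad (l,m,h),\quad (m,h,l),\quad (h,l,m),\quad (h,h,h)\,.
\]
To see that this is a packing, consider a slice on which $x$ is constant. It
meets $(l,l,l)$ and then $(l,m,h)$, or it meets only $(m,h,l)$, or it meets
$(h,l,m)$ and then $(h,h,h)$. Cyclic symmetry handles the other two directions.
If the classes have lengths $0.42,0.16,0.42$ on every axis, the weight exceeds 1
at $\theta=0.515$. Optimizing gives the exponent $3\theta\approx1.546$.

These five cells have a further property: reading the coordinates cyclically, a
low coordinate is never followed by a high one. Suppose that we put copies of
the five cells inside $(l,l,l)$ and inside $(l,m,h)$, which have the same
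$x$-range. In the first copy, points with small $z$ occur only in an initial
part of this range. In the second, points with large $y$ occur only in a final
part. If these two parts do not overlap, we can open a gap between them and put
a new box there, using those values of $z$ and $y$. The new box lies in the cell
$(l,m,l)$.

With the lengths above, the two parts do overlap, since each covers $58\%$ of
the range. We therefore use a second frame, with different lengths, for the copy
in $(l,m,h)$.

\section{Results Based on Twisted Packings}\label{sec:twisted}

We call $(x,y,z)$, $(y,z,x)$, and $(z,x,y)$ the \emph{rotations} of the axes. A
packing is \emph{twisted} for a frame if each of its boxes lies in a single cell
and, for each of its points $p$ and each rotation $(i,j,k)$,
\begin{equation}\label{eq:twisted}
  \text{if $p_i$ is low, then $p_j$ is not high.}
\end{equation}
We use the two frames whose low, middle, and high classes have the following
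lengths:
\begin{center}
  \begin{tabular}{|c|c|c|c|}\hline
    & $x$ & $y$ & $z$ \\ \hline
    $F_1$ & $0.42,\ 0.16,\ 0.42$ & $0.42,\ 0.16,\ 0.42$ & $0.42,\ 0.16,\ 0.42$ \\
    $F_2$ & $0.58,\ 0.10,\ 0.32$ & $0.35,\ 0.30,\ 0.35$ & $0.32,\ 0.10,\ 0.58$ \\ \hline
  \end{tabular}
\end{center}
What matters is that the low $x$-class of $F_2$ ends where the high classes of
$F_1$ begin, and that the high $z$-class of $F_2$ begins where the low classes
of $F_1$ end.

\subsection{Eleven Pieces}

Let $\cA$ be a packing that is twisted for $F_1$, and let $\cB$ be a packing
that is twisted for $F_2$. Given any frame $F$, we build from $\cA$ and $\cB$ a
packing that is twisted for $F$.

First we subdivide each axis $i$ as in Figure~\ref{fig:axis}. Split the low
class of $F$ into consecutive intervals $L_i^-,G_i,L_i^+$, and split the high
class into consecutive intervals $H_i^-,G_i',H_i^+$. We call $G_i$ and $G_i'$
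the \emph{gaps}; their lengths are parameters. Put $L_i=L_i^-\cup L_i^+$ and
$H_i=H_i^-\cup H_i^+$, and position the gaps so that
\[
  |L_i^-|=0.58\,|L_i|\qquad\text{and}\qquad|H_i^-|=0.42\,|H_i|\,.
\]
Let $M_i$ be the middle class. We also name four subintervals:
\begin{itemize}
  \item $L_i^0$ is the initial part of $L_i^-$ of length $0.42\,|L_i|$;
  \item $H_i^0$ is the final part of $H_i^+$ of length $0.42\,|H_i|$;
  \item $M_i^-$ and $M_i^+$ are the initial and final parts of $M_i$, each of
    length $0.35\,|M_i|$. They are disjoint.
\end{itemize}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=0.95cm,y=0.8cm]
    \fill[gray!30] (3.1,0) rectangle (3.8,1);
    \fill[gray!30] (10.2,0) rectangle (10.9,1);
    \draw (0,0) rectangle (14,1);
    \foreach \s in {3.1,3.8,10.2,10.9} {\draw (\s,0) -- (\s,1);}
    \foreach \s in {0,5.8,8.2,14} {\draw[very thick] (\s,0) -- (\s,1.7);}
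    \node at (2.9,1.4) {low};
    \node at (7,1.4) {middle};
    \node at (11.1,1.4) {high};
    \node at (1.55,0.5) {$L^-$};
    \node at (3.45,0.5) {$G$};
    \node at (4.8,0.5) {$L^+$};
    \node at (7,0.5) {$M$};
    \node at (9.2,0.5) {$H^-$};
    \node at (10.55,0.5) {$G'$};
    \node at (12.45,0.5) {$H^+$};
    \draw[thick] (0,-0.25) -- node[below] {$L^0$} (2.15,-0.25);
    \draw[thick] (5.8,-0.25) -- node[below] {$M^-$} (6.64,-0.25);
    \draw[thick] (7.36,-0.25) -- node[below] {$M^+$} (8.2,-0.25);
    \draw[thick] (11.85,-0.25) -- node[below] {$H^0$} (14,-0.25);
  \end{tikzpicture}
  \caption{The subdivision of one axis (not to scale).}
  \label{fig:axis}
\end{figure}

The new packing has eleven pieces. Two of them are
\begin{align*}
  A &= \text{the copy of $\cA$ in } L_x\times L_y\times L_z\,,\\
  E &= \text{the copy of $\cA$ in } H_x\times H_y\times H_z\,.
\intertext{Each rotation $(i,j,k)$ contributes three more, in which the axes
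$x,y,z$ of the copied packing are sent to the axes $i,j,k$, respectively:}
  B_i &= \text{the copy of $\cB$ in } L_i\times M_j\times H_k\,,\\
  P_i &= \text{the copy of $\cA$ in } G_i\times M_j^+\times L_k^0\,,\\
  Q_i &= \text{the copy of $\cA$ in } H_i^0\times M_j^-\times G_k'\,.
\end{align*}
The pieces $A$, $E$, $B_x$, $B_y$, and $B_z$ occupy the five cells of Gowers and
Long. The other six pieces lie in the gaps.

All eleven copies are well defined. The map onto $L_i$ jumps only at $0.58$,
which is a class boundary of $F_1$ and of the $x$-axis of $F_2$. The map onto
$H_i$ jumps only at $0.42$, which is a class boundary of $F_1$ and of the
$z$-axis of $F_2$. No box of $\cA$ or $\cB$ straddles a class boundary of its
frame, and the other maps have no jumps.

\begin{lem}\label{lem:step}
  The union of the eleven pieces is a packing that is twisted for $F$. Its
  weight is the sum of the weights of the pieces.
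\end{lem}

\begin{proof}
  For every rotation $(i,j,k)$, the following four statements hold.
  \begin{enumerate}
    \item[(a)] If $p$ is a point of $A$ and $p_i\in L_i^0$, then $p_j\in L_j^-$.
    \item[(b)] If $p$ is a point of $E$ and $p_i\in H_i^0$, then $p_k\in H_k^+$.
    \item[(c)] If $p$ is a point of $B_i$ and $p_j\in M_j^+$, then $p_i\in L_i^+$.
    \item[(d)] If $p$ is a point of $B_i$ and $p_j\in M_j^-$, then $p_k\in H_k^-$.
  \end{enumerate}
  Each is an instance of \eqref{eq:twisted}. In $A$, the low classes of $F_1$
  are mapped onto the sets $L^0$ and the high classes onto the sets $L^+$, which
  gives (a). In $E$, the low classes are mapped onto the sets $H^-$ and the high
  classes onto the sets $H^0$, so (b) says that a point of $\cA$ with $p_i$ high
  cannot have $p_k$ low. In $B_i$, the low $x$-class of $F_2$ is mapped onto
  $L_i^-$ and the high $y$-class onto $M_j^+$, which gives (c). Likewise, the
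  low $y$-class is mapped onto $M_j^-$ and the high $z$-class onto $H_k^+$,
  which gives (d).

  We now apply Lemma~\ref{lem:slices}. Fix a rotation $(i,j,k)$, and consider a
  slice on which the coordinate $p_i$ is constant. Table~\ref{tab:slices} lists
  all the pieces that can meet this slice, according to the value of $p_i$. Next
  to each piece is a set that contains $(p_j,p_k)$ for all points $p$ of that
  piece in the slice. The entries come directly from the definitions of the
  pieces, except for one entry in each row marked (a)--(d). Those four entries
  use (a) and (b) for the rotation $(i,j,k)$, and (c) and (d) for the rotation
  $(k,i,j)$.

  \begin{table}[ht]
    \centering
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{|l|lll|c|}\hline
      $p_i$ lies in & \multicolumn{3}{l|}{pieces, in order, and the range of $(p_j,p_k)$} & using \\ \hline
      $L^0$ & $A\colon L^-\times L$ & $P_j\colon G\times M^+$ & $B_i\colon M\times H$ & (a) \\
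      $L\setminus L^0$ & $A\colon L\times L$ & $B_i\colon M\times H$ & & \\
      $G$ & $P_i\colon M^+\times L^0$ & & & \\ \hline
      $M^-$ & $B_k\colon H^-\times L$ & $Q_k\colon G'\times H^0$ & & (d) \\
      $M\setminus(M^-\cup M^+)$ & $B_k\colon H\times L$ & & & \\
      $M^+$ & $P_k\colon L^0\times G$ & $B_k\colon H\times L^+$ & & (c) \\ \hline
      $G'$ & $Q_j\colon H^0\times M^-$ & & & \\
      $H\setminus H^0$ & $B_j\colon L\times M$ & $E\colon H\times H$ & & \\
      $H^0$ & $B_j\colon L\times M$ & $Q_i\colon M^-\times G'$ & $E\colon H\times H^+$ & (b) \\ \hline
    \end{tabular}
    \caption{The slices in the proof of Lemma~\ref{lem:step}. The subscripts of
      the intervals are omitted.}
    \label{tab:slices}
  \end{table}

  On each axis, the intervals occur in the order
  \[
    L^-<G<L^+<M<H^-<G'<H^+\,.
  \]
  In every row of the table, each set is therefore strictly smaller than the
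  next one in both coordinates. By Lemma~\ref{lem:slices}, the union is a
  packing and the weights add.

  Finally, each piece lies in a single cell of $F$. The pieces $A$ and $E$ lie
  in $(l,l,l)$ and $(h,h,h)$. With the coordinates read in the order $(i,j,k)$,
  the pieces $B_i$, $P_i$, and $Q_i$ lie in $(l,m,h)$, $(l,m,l)$, and $(h,m,h)$,
  respectively. In none of these cells is a low coordinate cyclically followed
  by a high one, so the union is twisted for $F$.
\end{proof}

\subsection{The Lower Bound}

Lemma~\ref{lem:step} can be applied with $F=F_1$ and with $F=F_2$, so the
construction can be iterated.

\begin{thm}\label{thm:main}
  $T(n)\in\Omega(n^{1.561})$.
\end{thm}

\begin{proof}
  Take $\theta=0.5204$, so that $3\theta>1.561$. We choose the gaps as follows,
  which determines the remaining lengths:
  \begin{center}
    \begin{tabular}{|c|c|ccccc|}\hline
      $F$ & axis & $|L|$ & $|G|$ & $|M|$ & $|G'|$ & $|H|$ \\ \hline
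      $F_1$ & $x,y,z$ & 0.414 & 0.006 & 0.16 & 0.006 & 0.414 \\ \hline
            & $x$ & 0.570 & 0.010 & 0.10 & 0.003 & 0.317 \\
      $F_2$ & $y$ & 0.345 & 0.005 & 0.30 & 0.005 & 0.345 \\
            & $z$ & 0.317 & 0.003 & 0.10 & 0.010 & 0.570 \\ \hline
    \end{tabular}
  \end{center}

  By \eqref{eq:copy}, a piece copied into a region of volume $v$ has weight
  $v^\theta w(\cA)$ or $v^\theta w(\cB)$. Since $0.35\cdot0.42=0.147$, the
  regions of $P_i$ and $Q_i$ have volumes $0.147\,|G_i||M_j||L_k|$ and
  $0.147\,|H_i||M_j||G_k'|$. Table~\ref{tab:weights} lists all the volumes, with
  $v^\theta$ rounded down. As $\theta=1301/2500$, each entry is an inequality
  between rational numbers and can be checked exactly.

  \begin{table}[ht]
    \centering
    \renewcommand{\arraystretch}{1.15}
    \begin{tabular}{|c|l|c|l|c|}\hline
      $F$ & pieces & copy of & volume $v$ & $v^\theta\ge$ \\ \hline
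            & $A,E$ & $\cA$ & $0.414^3$ & 0.25238 \\
      $F_1$ & all six $P_i,Q_i$ & $\cA$ & $0.147\cdot0.006\cdot0.16\cdot0.414$ & 0.00626 \\
            & $B_x,B_y,B_z$ & $\cB$ & $0.414\cdot0.16\cdot0.414$ & 0.15388 \\ \hline
            & $A,E$ & $\cA$ & $0.57\cdot0.345\cdot0.317$ & 0.23593 \\
            & $P_x,Q_x$ & $\cA$ & $0.147\cdot0.01\cdot0.3\cdot0.317$ & 0.00986 \\
      $F_2$ & $P_y,Q_z$ & $\cA$ & $0.147\cdot0.005\cdot0.1\cdot0.57$ & 0.00526 \\
            & $P_z,Q_y$ & $\cA$ & $0.147\cdot0.003\cdot0.1\cdot0.345$ & 0.00311 \\
            & $B_x$ & $\cB$ & $0.57\cdot0.3\cdot0.57$ & 0.29772 \\
            & $B_y,B_z$ & $\cB$ & $0.345\cdot0.1\cdot0.317$ & 0.09537 \\ \hline
    \end{tabular}
    \caption{The weights in the proof of Theorem~\ref{thm:main}.}
    \label{tab:weights}
  \end{table}

  Let $\cA_0$ consist of the single cell $(l,l,l)$ of $F_1$, and let $\cB_0$
  consist of the same cell of $F_2$. Each is twisted for its frame. Given
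  $\cA_t$ and $\cB_t$, apply Lemma~\ref{lem:step} to this pair with $F=F_1$ to
  obtain $\cA_{t+1}$, and with $F=F_2$ to obtain $\cB_{t+1}$. Summing the
  entries of Table~\ref{tab:weights} over the pieces gives
  \begin{align*}
    w(\cA_{t+1}) &\ge 0.54232\,w(\cA_t)+0.46164\,w(\cB_t)\,,\\
    w(\cB_{t+1}) &\ge 0.50832\,w(\cA_t)+0.48846\,w(\cB_t)\,.
  \end{align*}
  Now
  \begin{align*}
    0.54232+0.46164\cdot0.993 &> 1.0007 > 1.0003\,,\\
    0.50832+0.48846\cdot0.993 &> 0.9933 > 1.0003\cdot0.993\,.
  \end{align*}
  Put $c=\min\{w(\cA_0),w(\cB_0)\}>0$. By induction on $t$,
  \[
    w(\cA_t)\ge c\cdot1.0003^t
    \qquad\text{and}\qquad
    w(\cB_t)\ge0.993\,c\cdot1.0003^t\,.
  \]
  Hence $w(\cA_t)>1$ for large $t$, and Lemma~\ref{lem:boxes} gives
  $T(n)\in\Omega(n^{3\theta})$.
\end{proof}

\subsection{Triangles and Tournaments}

Theorem~\ref{thm:main} and Lemma~\ref{lem:triangles} together give the new bound
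for the eight problems left open in \cite{admos}.

\begin{thm}\label{thm:triangles}
  If $\{\taco,\nested\}\subseteq X\subseteq\{\taco,\nested,\bat,\ears,\mariposa\}$,
  then $\ex(n,X)\in\Omega(n^{1.561})$.
\end{thm}

Sets of 2-comparable points also give edge-coloured tournaments in which every
directed path that avoids a colour is short. This connection is known; see Loh
\cite{loh} and Fox, Sudakov, and Wigderson \cite{fsw}.

\begin{cor}\label{cor:paths}
  For every $N$, there is an $N$-vertex tournament with edges coloured in three
  colours in which every directed path that uses at most two colours has
  $O(N^{0.641})$ vertices.
\end{cor}

\begin{proof}
  By Theorem~\ref{thm:main}, there are $N$ pairwise 2-comparable points in
  $[n]^3$ for some $n\in O(N^{1/1.561})$, and $1/1.561<0.641$. Direct an edge
  from $p$ to $q$ whenever $p\prec q$, and colour it with an axis such that $p$
  is smaller than $q$ on both of the other axes. Along a directed path that
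  avoids the colour $i$, the coordinate $p_i$ increases at every step. Such a
  path has at most $n$ vertices.
\end{proof}

\end{document}
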